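\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\DeclareMathOperator*{\esssup}{esssup}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\allowdisplaybreaks

\begin{document}
\title[An elementary proof of non-uniqueness in law for SQG]{Non-uniqueness in law of the surface quasi-geostrophic equations with linear multiplicative noise: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki proved non-uniqueness in law for the momentum surface quasi-geostrophic equations with linear multiplicative noise and dissipation of any order less than $\frac32$. We give a short, self-contained proof of his theorems. Our approximate solutions are trigonometric polynomials, measured by weighted sums of their Fourier coefficients, and each perturbation is obtained by solving one Riccati equation and one linear ordinary differential equation. Nothing is mollified, so there are no commutator errors. The resulting solution is global in time and probabilistically strong, and it may start from zero. Non-uniqueness in law then follows by comparison with the zero solution.
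\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
The surface quasi-geostrophic (SQG) equations describe the temperature on the boundary of a rapidly rotating stratified fluid, and have long served as a two-dimensional model for the three-dimensional Euler equations \cite{CMT94}. Convex integration has shown that their weak solutions are not unique, and that this persists under random forcing. For linear multiplicative noise the known proofs are long. The noise makes the coefficient of the nonlinear term rough in time, and this coefficient must be carried through an iteration that is already delicate without noise. The purpose of this manuscript is to show that the iteration can be arranged so that the roughness plays no role, and so that each step takes a few lines of Fourier series.

\subsection{Review of past works}
We write $\mathbb{T}^2\triangleq(\mathbb{R}/2\pi\mathbb{Z})^2$, $x^\bot\triangleq(-x_2,x_1)$, and $\Lambda\triangleq(-\Delta)^{\frac12}$. Let $B$ be an $\mathbb{R}$-valued Wiener process on $(\Omega,\mathcal{F},\mathbf{P})$ with normal filtration $(\mathcal{F}_t)_{t\geq0}$. We study
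\begin{equation}\label{sqg}
dv+[(u\cdot\nabla)v-(\nabla v)^T\cdot u+\nabla p+\Lambda^\gamma v]\,dt=v\,dB,\qquad u=\Lambda v,\qquad \nabla\cdot v=0
\end{equation}
on $\mathbb{T}^2$, with initial data $v^{\text{in}}$. The temperature is $\theta=-\nabla^\bot\cdot v$. In the notation of \cite{Y23}, this is the case $\gamma_1=\gamma$, $\gamma_2=1$.

Without noise, global weak solutions are due to Resnick \cite{R95} and Marchand \cite{M08}. Buckmaster, Shkoller, and Vicol \cite{BSV19} introduced the momentum formulation and proved non-uniqueness for $\gamma<\frac32$; see also Isett and Ma \cite{IM21}. Cheng, Kwon, and Li \cite{CKL21} constructed non-trivial steady states by a shorter scheme for the scalar $f=\Lambda^{-1}\theta$.

In the stochastic case, Hofmanov\'a, Zhu, and Zhu \cite{HZZ19} obtained non-uniqueness in law for the Navier-Stokes equations by constructing a solution up to a stopping time and then extending its law. Chen, Dong, and Zhu \cite{CDZ22} avoided stopping times by means of moment estimates. For the SQG equations with additive noise, the scheme of \cite{CKL21} was adapted in \cite{HZZ22,HLZZ23,BLW23}, and that of \cite{BSV19} in \cite{Y22}. Non-uniqueness in law for \eqref{sqg} is due to Yamazaki \cite{Y23}. Walker and Yamazaki \cite{WY24} gave a second proof, again based on \cite{BSV19}, which also prescribes the energy and yields non-unique Markov selections. We do not address these two refinements.

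\begin{remark}\label{rem:difficulties}
The length of the proof in \cite{Y23} has three sources.
\begin{enumerate}
\item The scheme of \cite{BSV19} uses a partition of time, flow maps, a transported stress, and kernel estimates for bilinear Fourier multipliers.
\item The factor $e^{B}$ must be mollified in time. This creates a stochastic commutator error which is too singular to be estimated directly.
\item The solution exists only up to a stopping time. Its law is extended through the existence and stability of probabilistically weak solutions, and is then compared with a Galerkin solution.
\end{enumerate}
\end{remark}

\section{Statement of main results}
\subsection{Statements of Theorems \ref{thm1}-\ref{thm2}}
Weak solutions and non-uniqueness in law are defined in Definitions \ref{def:weak} and \ref{def:law}.

\begin{theorem}\label{thm1}
Suppose that $\gamma\in(0,\frac32)$. There exists $\iota=\iota(\gamma)>0$ with the following property. For any $T>0$, $K>1$, and $\kappa\in(0,1)$, there exist $c_0\in(0,1]$ and a $\mathbf{P}$-a.s. strictly positive stopping time $\mathfrak{t}$ with
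\begin{equation}\label{prob}
\mathbf{P}(\{\mathfrak{t}\geq T\})>\kappa
\end{equation}
such that, for every $c\in[0,c_0]$, \eqref{sqg} has an $(\mathcal{F}_t)_{t\geq0}$-adapted weak solution $v$ on $[0,\infty)$ with the deterministic initial data $v^{\text{in}}=c\nabla^\bot\cos(x_1)$ that satisfies
\begin{align}
&\esssup_{\omega\in\Omega}\norm{v(\omega)}_{C_{\mathfrak{t}}C_x^{\frac12+\iota}}+\esssup_{\omega\in\Omega}\norm{v(\omega)}_{C_{\mathfrak{t}}^\eta C_x}<\infty\qquad\forall\,\eta\in\left(0,\tfrac13\right],\label{holder}\\
&\norm{v(T)}_{\dot H_x^{\frac12}}>Ke^{\frac T2}\norm{v^{\text{in}}}_{\dot H_x^{\frac12}}\qquad\text{on }\{\mathfrak{t}\geq T\},\label{growth}\\
&\mathbb{E}\Big[\sup_{s\in[0,t]}\norm{v(s)}_{\dot H_x^{\frac12+\iota}}^r\Big]<\infty\qquad\forall\,t\geq0,\ r\in[1,\infty).\label{moments}
\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $\gamma\in(0,\frac32)$. Then non-uniqueness in law holds for \eqref{sqg} on $[0,\infty)$, and on $[0,T]$ for every $T>0$.
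\end{theorem}

These statements contain \cite[Theorems 2.1 and 2.2]{Y23}. In addition, the solution is adapted to the given noise for all time, its initial data is explicit and may vanish, and $\iota$ depends only on $\gamma$.

\subsection{New ideas to overcome the difficulties}
As in \cite{HZZ19,Y23}, we divide $v$ by a geometric Brownian motion $\Upsilon$. As in \cite{CKL21}, we work with one scalar unknown $f$. With $\nu\triangleq\Upsilon^{-1}$, the equation becomes $\nu(\partial_t+\Lambda^\gamma)f+Q(f,f)=0$ for an explicit bilinear form $Q$. We solve it by repeatedly reducing the error $E$ of an approximate solution.

First, the cancellation is linear. We fix a sum $W$ of four plane waves of equal wavelength, so that $Q(W,W)=0$. The interaction of $W$ with one more wave of nearby frequency produces any prescribed low Fourier mode. This gives a linear map $S$ with $2Q(W,Sh)\approx h$, and the perturbation $N^2aW+N^{-2}Sh$, with $N$ large, has self-interaction close to $ah$. In $\ell^1$ Fourier norms this is checked one mode at a time, which removes item (1) of Remark \ref{rem:difficulties}.

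Second, we do not set $ah=-E$, because $E$ is not differentiable in time. Instead we solve $\tau\nu\partial_th=-E-ah$ for a small $\tau>0$. The defect $E+ah$ is then $\nu$ times an exact time derivative, and it is cancelled by adding the small function $\tau h$ to the solution. Only the continuity of $\nu$ and $E$ is needed, which removes item (2).

Third, we define the scalar $a$ by $\tau\nu\partial_ta=m^2-a^2$, where $m^2$ is the current bound on $E$. Then $a$ automatically dominates $h$, both may start from zero, and every new error is bounded by a small deterministic multiple of $m^2$. The iteration therefore closes for all times and all Brownian paths at once, which removes item (3).

\begin{remark}
Several ingredients have precedents. The scalar error and the use of two wave directions come from \cite{CKL21}, the closest earlier scheme; Lemma \ref{lem:blocks} is a linear, mode-by-mode counterpart of its algebraic lemma. Plane waves of equal wavelength and geometrically growing frequencies were used in \cite{BSV19}. Producing a given Fourier mode from a pair of other modes is the mechanism of Christ's non-uniqueness proof for the Schr\"odinger equation \cite{C05}, and it appears in control theory \cite{AS05}. Weighted Wiener norms are used for convex integration in \cite{GMPR26}. The term $\tau h$ is a temporal corrector in the sense of \cite{BV19,CL22}. Amplitudes that follow the size of the error, so that the solution is controlled linearly by the noise, appear in \cite{BLW23}. We have not found the system \eqref{ode} in earlier work. No result from these papers is used below.
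\end{remark}

Section \ref{sec:prelim} sets up notation. Section \ref{sec:thm2} deduces Theorem \ref{thm2} from Theorem \ref{thm1}, which is proved in Section \ref{sec:thm1}. A routine computation is left to the Appendix.

\section{Preliminaries}\label{sec:prelim}
We write $X\lesssim Y$ if $X\leq CY$ for a universal constant $C$, and indicate any other dependence by subscripts. Let $\dot H^s_\sigma$ be the space of mean-zero, divergence-free vector fields with finite norm $\norm{\Lambda^s\cdot}_{L^2}$, and let $\langle\cdot,\cdot\rangle$ denote the $L^2$ pairing and its extensions. For a smooth $\psi\in\dot H^{\frac12}_\sigma$ we define
\begin{equation}\label{form}
\mathcal{N}_\psi(v)\triangleq\sum_{i,j=1}^2\Big(\langle\Lambda v_i,\partial_i\psi_j\,v_j\rangle-\frac12\langle\partial_iv_j,[\Lambda,\psi_i]v_j\rangle\Big).
\end{equation}
This is the weak form of the nonlinear term used in \cite{BSV19,Y23}.

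\begin{define}\label{def:weak}
A weak solution of \eqref{sqg} is an adapted process $v$ with continuous paths in $\dot H^{\frac12}_\sigma$ such that, for every smooth $\psi\in\dot H^{\frac12}_\sigma$, $\mathbf{P}$-a.s. for all $t$,
\begin{equation}\label{weak}
\langle v(t)-v^{\text{in}},\psi\rangle=\int_0^t\big[\mathcal{N}_\psi(v)-\langle v,\Lambda^\gamma\psi\rangle\big]ds+\int_0^t\langle v,\psi\rangle\,dB.
\end{equation}
\end{define}

Let $e_k(x)\triangleq e^{ik\cdot x}$. For $f=\sum_{k\in\mathbb{Z}^2\setminus\{0\}}\hat f(k)e_k$ and $s\in\mathbb{R}$, we define
\begin{equation*}
\norm{f}_s\triangleq\sum_{k\neq0}\abs{k}^s\abs{\hat f(k)}.
\end{equation*}
We denote by $\mathcal{P}(\rho)$ the finite-dimensional space of real, mean-zero trigonometric polynomials with frequencies in $\{\abs{k}\leq\rho\}$. On this space $\norm{f}_{s+r}\leq\rho^r\norm{f}_s$ for $r\geq0$. The field $y=\nabla^\bot\Lambda^{-1}f$ has $\abs{\hat y(k)}=\abs{\hat f(k)}$, and hence
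\begin{equation}\label{embed}
\norm{y}_{C_x^s}+\norm{y}_{\dot H_x^s}\lesssim\norm{f}_s\qquad\forall\,s\in[0,1).
\end{equation}
For mean-zero trigonometric polynomials, we define the symmetric bilinear form
\begin{equation*}
Q(f,g)\triangleq\tfrac12\Lambda^{-1}\big(\nabla^\bot f\cdot\nabla\Lambda g+\nabla^\bot g\cdot\nabla\Lambda f\big).
\end{equation*}
Then $Q(e_\xi,e_\eta)=\sigma(\xi,\eta)e_{\xi+\eta}$, where $\sigma(\xi,-\xi)=0$ and otherwise
\begin{equation}\label{symbol}
\sigma(\xi,\eta)=\frac{(\xi^\bot\cdot\eta)(\abs{\xi}-\abs{\eta})}{2\abs{\xi+\eta}}.
\end{equation}
Since $\xi^\bot\cdot\eta=\xi^\bot\cdot(\xi+\eta)$, we have
\begin{equation}\label{symbolbound}
\abs{\sigma(\xi,\eta)}\leq\tfrac12\abs{\xi}\,\big\lvert\abs{\xi}-\abs{\eta}\big\rvert\leq\tfrac12\abs{\xi}\abs{\xi+\eta}.
\end{equation}
Summing over $\xi$ and $\eta$ gives
\begin{equation}\label{product}
\norm{Q(f,g)}_{-1}\leq\tfrac12\norm{f}_1\norm{g}_0.
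\end{equation}
The next lemma, proved in the Appendix, connects $Q$ with \eqref{sqg}.

\begin{lemma}\label{lem:weak}
For every smooth $\psi\in\dot H^{\frac12}_\sigma$, $\mathcal{N}_\psi$ is a continuous quadratic form on $\dot H^{\frac12}_\sigma$. Moreover, $\mathcal{N}_\psi(\nabla^\bot\Lambda^{-1}f)=-\langle\nabla^\bot\Lambda^{-1}Q(f,f),\psi\rangle$ for all $f\in\mathcal{P}(\rho)$, $\rho\geq1$.
\end{lemma}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}
\begin{define}\label{def:law}
Non-uniqueness in law holds on $I=[0,T]$ or $I=[0,\infty)$ if there exist two weak solutions on $I$ that have the same deterministic initial data, satisfy \eqref{moments} for $t\in I$, and have different laws.
\end{define}

For any such solution, the joint law of $(v,B)$ is a probabilistically weak solution in the sense of \cite[Definition 4.1]{Y23}. Indeed, that definition requires the initial condition, the identity \eqref{weak} with a Wiener process $B$, and finite moments of $\sup_{[0,t]}\norm{v}_{\dot H^{1/2}}$ together with $\mathbb{E}\int_0^t\norm{v}_{\dot H^{1/2+\iota}}^2ds<\infty$. Thus we obtain non-uniqueness in that class as well.

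\begin{proof}[Proof of Theorem \ref{thm2} assuming Theorem \ref{thm1}]
Fix $T>0$ and apply Theorem \ref{thm1} with $K=2$, $\kappa=\frac12$, and $c=0$. The solution $v$ is global and starts from zero, and $\mathbf{P}(\{v(T)\neq0\})>\frac12$ by \eqref{prob} and \eqref{growth}. The zero process is another weak solution with the same initial data. The two laws differ on $[0,T]$, and therefore on $[0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}
\subsection{Setups}
We begin with the building blocks.

\begin{lemma}\label{lem:blocks}
Let $\mu\geq1$ and $\lambda\in\mathbb{N}$ satisfy $\lambda\geq20\mu$. There exist $W\in\mathcal{P}(3\lambda)$ and a linear map $S:\mathcal{P}(6\mu)\to\mathcal{P}(3\lambda)$ such that, for all $h\in\mathcal{P}(6\mu)$, $W$ and $Sh$ have no frequencies in $\{\abs{k}<\lambda\}$ and
\begin{subequations}\label{blocks}
\begin{gather}
\norm{W}_0\lesssim\lambda^{-\frac12},\qquad\norm{Sh}_0\lesssim\lambda^{-\frac12}\norm{h}_{-1},\label{blocksa}\\
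Q(W,W)=0,\qquad\norm{2Q(W,Sh)-h}_{-1}\lesssim\mu\lambda^{-1}\norm{h}_{-1}.\label{blocksb}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
Let $Z\triangleq\{\pm\lambda(2,1),\pm\lambda(2,-1)\}$ and $W\triangleq\lambda^{-\frac12}\sum_{\zeta\in Z}e_\zeta$. The points of $Z$ have equal length, so $Q(W,W)=0$ by \eqref{symbol}. For $\zeta=\lambda(2,\pm1)$ we compute
\begin{equation*}
(\zeta\cdot k)(\zeta^\bot\cdot k)=\lambda^2\big[3k_1k_2\mp2(k_1^2-k_2^2)\big].
\end{equation*}
Since $3\abs{k_1k_2}+2\abs{k_1^2-k_2^2}\geq\abs{k}^2$, for each $0<\abs{k}\leq6\mu$ we can choose $\zeta_k\in Z$ with $\abs{(\zeta_k\cdot k)(\zeta_k^\bot\cdot k)}\geq\lambda^2\abs{k}^2$, and we can arrange that $\zeta_{-k}=-\zeta_k$. Our hypothesis gives $\sqrt5\abs{k}\leq\lambda$ and $\lambda\leq\abs{k+\zeta_k}\leq3\lambda$. Therefore $s_k\triangleq\sigma(k+\zeta_k,-\zeta_k)$ satisfies
\begin{equation}\label{sk}
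\abs{s_k}=\frac{\abs{\zeta_k^\bot\cdot k}\,\big\lvert2\zeta_k\cdot k+\abs{k}^2\big\rvert}{2\abs{k}(\abs{k+\zeta_k}+\abs{\zeta_k})}\geq\frac{2\lambda^2\abs{k}^2-\sqrt5\lambda\abs{k}^3}{12\lambda\abs{k}}\geq\frac{\lambda\abs{k}}{12}.
\end{equation}
We define
\begin{equation*}
Se_k\triangleq\frac{\lambda^{\frac12}}{2s_k}\,e_{k+\zeta_k}
\end{equation*}
and extend linearly. Because $s_{-k}=s_k\in\mathbb{R}$, the map $S$ preserves real functions. By the triangle inequality, it suffices to prove the bounds for $h=e_k$, for which $\norm{h}_{-1}=\abs{k}^{-1}$. Now \eqref{blocksa} follows from \eqref{sk}. Moreover,
\begin{equation*}
2Q(W,Se_k)-e_k=\sum_{\zeta\in Z\setminus\{-\zeta_k\}}\frac{\sigma(k+\zeta_k,\zeta)}{s_k}\,e_{k+\zeta_k+\zeta}.
\end{equation*}
In each of these three terms, $\abs{k+\zeta_k+\zeta}\geq2\lambda-6\mu\geq\lambda$ and $\big\lvert\abs{k+\zeta_k}-\abs{\zeta}\big\rvert\leq\abs{k}$. The latter bound and \eqref{symbolbound} give $\abs{\sigma(k+\zeta_k,\zeta)}\leq\frac32\lambda\abs{k}$. By \eqref{sk}, the $\norm{\cdot}_{-1}$-norm of the sum is therefore at most $54\lambda^{-1}\lesssim\mu\lambda^{-1}\abs{k}^{-1}$.
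\end{proof}

Next, we define
\begin{equation*}
\Upsilon(t)\triangleq e^{B(t)-\frac t2},\qquad\nu\triangleq\Upsilon^{-1},\qquad M(t)\triangleq\sup_{s\in[0,t]}\nu(s)\geq1,
\end{equation*}
so that $d\Upsilon=\Upsilon\,dB$. We set $\gamma_*\triangleq\max\{\gamma,1\}$, fix $n\in\mathbb{N}$ such that
\begin{equation}\label{n}
n\left(\tfrac32-\gamma_*\right)\geq10,\qquad\text{and hence }n\geq20,
\end{equation}
and let $\iota\triangleq\frac1{2n}$. For an integer $N\geq2$ to be chosen and $q\in\mathbb{N}_0\triangleq\mathbb{N}\cup\{0\}$, we define
\begin{equation*}
\lambda_q\triangleq N^{nq},\qquad m_q(t)\triangleq N^{-q}M(t).
\end{equation*}
We fix $c\in[0,1]$ and look for pairs $(f_q,E_q)$ that solve
\begin{equation}\label{relaxed}
\nu(\partial_t+\Lambda^\gamma)f_q+Q(f_q,f_q)=E_q,\qquad f_q(0)=c\cos(x_1),
\end{equation}
and satisfy the following.

\begin{hypothesis}\label{hyp}
The processes $f_q$ and $E_q$ are $(\mathcal{F}_t)_{t\geq0}$-adapted, and for all $t\geq0$,
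\begin{enumerate}[(a)]
\item $f_q\in C^1([0,\infty);\mathcal{P}(3\lambda_q))$ and $\norm{f_q(t)}_1\leq N^4\lambda_q^{\frac12}m_q(t)$,
\item $E_q\in C([0,\infty);\mathcal{P}(6\lambda_q))$ and $\norm{E_q(t)}_{-1}\leq m_q(t)^2$.
\end{enumerate}
\end{hypothesis}

\begin{proposition}\label{prop:zero}
The pair $f_0\triangleq[1-(1-c)e^{-t}]\cos(x_1)$, $E_0\triangleq\nu\cos(x_1)$ solves \eqref{relaxed} and satisfies Hypothesis \ref{hyp} at level $q=0$.
\end{proposition}

\begin{proof}
We have $Q(f_0,f_0)=0$, $(\partial_t+\Lambda^\gamma)f_0=\cos(x_1)$, $\norm{f_0}_1\leq1$, and $\norm{E_0}_{-1}=\nu\leq M^2$.
\end{proof}

\begin{proposition}\label{prop:step}
There is a universal constant $N_0\geq2$ such that the following holds for all $N\geq N_0$. If $(f_q,E_q)$ solves \eqref{relaxed} and satisfies Hypothesis \ref{hyp}, then there exists $(f_{q+1},E_{q+1})$ with the same properties at level $q+1$ such that $g_{q+1}\triangleq f_{q+1}-f_q$ satisfies, for all $t\geq0$,
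\begin{equation}\label{increment}
\norm{g_{q+1}}_0\lesssim N^2\lambda_{q+1}^{-\frac12}m_q,\qquad\nu\norm{\partial_tg_{q+1}}_0\lesssim N^2\lambda_qm_q^2.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1} assuming Proposition \ref{prop:step}]
Let $N\geq N_0$. Since $g_{q+1}\in\mathcal{P}(3\lambda_{q+1})$ and $\lambda_{q+1}^\iota=N^{\frac{q+1}2}$, \eqref{increment} gives $\norm{g_{q+1}}_{\frac12+\iota}\lesssim N^{\frac{5-q}2}M$. Thus $f_q$ converges in $\norm{\cdot}_{\frac12+\iota}$, locally uniformly in time, to a continuous adapted process $f$. Summing over $q$ and using $n\geq20$, we obtain
\begin{equation}\label{limit}
\norm{f(t)}_{\frac12+\iota}\lesssim N^{\frac52}M(t),\qquad\norm{f(t)-f_0(t)}_0\leq C_1N^{-8}M(t)
\end{equation}
for a universal constant $C_1$. We define
\begin{equation*}
y_q\triangleq\nabla^\bot\Lambda^{-1}f_q,\qquad y\triangleq\nabla^\bot\Lambda^{-1}f,\qquad v\triangleq\Upsilon y,
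\end{equation*}
so that $v(0)=c\nabla^\bot\cos(x_1)$. By \eqref{relaxed} and Lemma \ref{lem:weak},
\begin{equation*}
\langle y_q(t)-y_q(0),\psi\rangle=\int_0^t\big[\Upsilon\mathcal{N}_\psi(y_q)-\langle y_q,\Lambda^\gamma\psi\rangle+\Upsilon\langle\nabla^\bot\Lambda^{-1}E_q,\psi\rangle\big]ds.
\end{equation*}
The last pairing is $\lesssim_\psi\norm{E_q}_{-1}\leq N^{-2q}M^2$, and $y_q\to y$ in $\dot H^{\frac12}_\sigma$ locally uniformly in time by \eqref{embed}. Hence $\langle y,\psi\rangle$ is $C^1$ in time, with derivative $\Upsilon\mathcal{N}_\psi(y)-\langle y,\Lambda^\gamma\psi\rangle$. As $\Upsilon^2\mathcal{N}_\psi(y)=\mathcal{N}_\psi(v)$, It\^o's product rule yields \eqref{weak}. By \eqref{embed} and \eqref{limit},
\begin{equation*}
\norm{v(t)}_{\dot H_x^{\frac12+\iota}}\lesssim_N\Upsilon(t)M(t)\leq\exp\Big(2\sup_{s\in[0,t]}\abs{B(s)}\Big),
\end{equation*}
which implies \eqref{moments}.

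Next, for $L>1$ we define
\begin{equation*}
T_L\triangleq\inf\big\{t\geq0:\norm{B}_{C^{\frac13}([0,t])}\geq L\big\}\wedge L.
\end{equation*}
Brownian paths are locally H\"older continuous with exponent $\frac25$, so the process $t\mapsto\norm{B}_{C^{1/3}([0,t])}$ is continuous, adapted, and vanishes at $t=0$. Therefore $T_L$ is a strictly positive stopping time, and $T_L\to\infty$ as $L\to\infty$, $\mathbf{P}$-a.s. We fix $L$ such that $\mathfrak{t}\triangleq T_L$ satisfies \eqref{prob}. On $[0,\mathfrak{t}]$, we have $\Upsilon,M\leq e^{2L}$ and $\norm{\Upsilon}_{C^{1/3}}\lesssim_L1$. For $s,t\in[0,\mathfrak{t}]$, \eqref{increment} now gives
\begin{equation*}
\norm{g_{q+1}(t)-g_{q+1}(s)}_0\lesssim_{L,N}N^{-q}\min\big\{\lambda_q^{-\frac12},\lambda_q\abs{t-s}\big\}\leq N^{-q}\abs{t-s}^{\frac13},
\end{equation*}
where we used $\min\{X,Y\}\leq X^{\frac23}Y^{\frac13}$. Summing over $q$, and using \eqref{embed}, \eqref{limit}, and the fact that $f_0$ is Lipschitz in time, we obtain \eqref{holder}.

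Finally, we fix $N\geq N_0$ so large that $C_1N^{-8}e^{2L}\leq\frac14(1-e^{-T})$. The Fourier coefficient of $f_0(T)$ at $k=(1,0)$ is at least $\frac12(1-e^{-T})$. By \eqref{limit}, on $\{\mathfrak{t}\geq T\}$,
\begin{equation*}
\norm{v(T)}_{\dot H_x^{\frac12}}\geq\Upsilon(T)\abs{\hat f(T,(1,0))}\geq\tfrac14e^{-2L}(1-e^{-T}).
\end{equation*}
This lower bound is positive and independent of $c$, while $\norm{v^{\text{in}}}_{\dot H^{1/2}}=\sqrt2\pi c$. Hence \eqref{growth} holds for all $c\in[0,c_0]$ if $c_0>0$ is small enough.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
We abbreviate
\begin{equation*}
\mu\triangleq\lambda_q,\qquad\lambda\triangleq\lambda_{q+1}=N^n\mu,\qquad m\triangleq m_q,\qquad\tau\triangleq\mu^{-1}\lambda^{-\frac12},
\end{equation*}
and take $W$ and $S$ from Lemma \ref{lem:blocks}. All estimates below hold at each time $t\geq0$. Let $a(t)\in\mathbb{R}$ and $h(t)\in\mathcal{P}(6\mu)$ solve
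\begin{equation}\label{ode}
\tau\nu\,\partial_ta=m^2-a^2,\qquad\tau\nu\,\partial_th=-E_q-ah,\qquad a(0)=0,\quad h(0)=0.
\end{equation}
Since $m$ is non-decreasing, the constants $0$ and $m(t)$ are respectively a subsolution and a supersolution of the first equation on $[0,t]$. Thus $a$ exists globally and $0\leq a\leq m$. The equation for $h$ is then linear with continuous coefficients. With the positive kernel
\begin{equation*}
U(t,s)\triangleq\frac1{\tau\nu(s)}\exp\left(-\int_s^t\frac{a(r)}{\tau\nu(r)}\,dr\right),
\end{equation*}
variation of constants gives
\begin{equation*}
a(t)=\int_0^tU(t,s)m(s)^2ds,\qquad h(t)=-\int_0^tU(t,s)E_q(s)\,ds.
\end{equation*}
By Hypothesis \ref{hyp} (b), and then by \eqref{ode}, we deduce
\begin{equation}\label{ah}
\norm{h}_{-1}\leq a\leq m,\qquad\tau\nu\big(\abs{\partial_ta}+\norm{\partial_th}_{-1}\big)\leq3m^2.
\end{equation}
The values $a(t)$ and $h(t)$ depend continuously on the restriction of $(\nu,m,E_q)$ to $[0,t]$. Hence $a$ and $h$ are adapted, and so are their derivatives by \eqref{ode}.

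We now define
\begin{equation*}
w\triangleq N^2aW+N^{-2}Sh,\qquad z\triangleq\tau h,\qquad g_{q+1}\triangleq w+z,\qquad f_{q+1}\triangleq f_q+g_{q+1},
\end{equation*}
and we define $E_{q+1}$ by \eqref{relaxed}. Then $f_{q+1}(0)=f_q(0)$, and $(f_{q+1},E_{q+1})$ has the adaptedness, time regularity, and frequency support required by Hypothesis \ref{hyp}. From \eqref{blocksa}, \eqref{ah}, and $h\in\mathcal{P}(6\mu)$, we obtain
\begin{subequations}\label{wz}
\begin{align}
&\norm{w}_0\lesssim N^2\lambda^{-\frac12}m,&&\nu\norm{\partial_tw}_0\lesssim N^2\lambda^{-\frac12}\tau^{-1}m^2=N^2\mu m^2,\label{w}\\
&\norm{z}_0\lesssim\mu\tau m=\lambda^{-\frac12}m,&&\nu\norm{\partial_tz}_0\lesssim\mu m^2.\label{z}
\end{align}
\end{subequations}
This proves \eqref{increment}. It also gives
\begin{equation*}
\norm{f_{q+1}}_1\lesssim N^4\mu^{\frac12}m+N^2\lambda^{\frac12}m\lesssim N^3\lambda^{\frac12}m_{q+1},
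\end{equation*}
which is Hypothesis \ref{hyp} (a) at level $q+1$ if $N$ is large.

It remains to estimate the error. By \eqref{ode}, $E_q+\nu\partial_tz=-ah$. By \eqref{blocksb}, $Q(w,w)=2aQ(W,Sh)+N^{-4}Q(Sh,Sh)$. Expanding \eqref{relaxed} at level $q+1$ therefore gives $E_{q+1}=E_T+E_N+E_L+E_O$, where
\begin{align*}
E_T&\triangleq\nu\partial_tw,&E_N&\triangleq2Q(f_q,g_{q+1})+Q(z,2w+z),\\
E_L&\triangleq\nu\Lambda^\gamma g_{q+1},&E_O&\triangleq a[2Q(W,Sh)-h]+N^{-4}Q(Sh,Sh).
\end{align*}

\subsubsection{Bounds on $E_T$, the temporal error}
As $w$ has no frequencies in $\{\abs{k}<\lambda\}$,
\begin{equation*}
\norm{E_T}_{-1}\leq\lambda^{-1}\nu\norm{\partial_tw}_0\overset{\eqref{w}}{\lesssim}N^{2-n}m^2.
\end{equation*}

\subsubsection{Bounds on $E_N$, the Nash error}
By \eqref{z}, $\norm{z}_1\leq6\mu\norm{z}_0\lesssim\mu^{\frac12}m$. Together with Hypothesis \ref{hyp} (a), this gives
\begin{equation*}
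\norm{E_N}_{-1}\overset{\eqref{product}}{\lesssim}(\norm{f_q}_1+\norm{z}_1)(\norm{w}_0+\norm{z}_0)\overset{\eqref{wz}}{\lesssim}N^6\mu^{\frac12}\lambda^{-\frac12}m^2=N^{6-\frac n2}m^2.
\end{equation*}

\subsubsection{Bounds on $E_L$, the linear error}
Since $\nu\leq M=N^qm$, and $\abs{k}^{\gamma-1}\lesssim\lambda^{\gamma_*-1}$ for $1\leq\abs{k}\leq3\lambda$,
\begin{equation*}
\norm{E_L}_{-1}\overset{\eqref{wz}}{\lesssim}N^{q+2}\lambda^{\gamma_*-\frac32}m^2\overset{\eqref{n}}{\leq}N^{q+2-10(q+1)}m^2\leq N^{-8}m^2.
\end{equation*}

\subsubsection{Bounds on $E_O$, the oscillation error}
By \eqref{blocksb} and \eqref{product},
\begin{equation*}
\norm{E_O}_{-1}\lesssim a\mu\lambda^{-1}\norm{h}_{-1}+N^{-4}\lambda\norm{Sh}_0^2\overset{\eqref{blocksa}\eqref{ah}}{\lesssim}(N^{-n}+N^{-4})m^2.
\end{equation*}

Because $n\geq20$, the four bounds give $\norm{E_{q+1}}_{-1}\leq CN^{-4}m^2$ with a universal constant $C$. For large $N$ this is at most $N^{-2}m^2=m_{q+1}^2$, which is Hypothesis \ref{hyp} (b) at level $q+1$. The proof of Proposition \ref{prop:step} is complete. \qed

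\section{Appendix}
\subsection{Proof of Lemma \ref{lem:weak}}
Let $\chi$ be smooth. In the Fourier basis, the $(\xi,\eta)$ entries of multiplication by $\chi$ and of $[\Lambda,\chi]$ are both bounded in modulus by $(1+\abs{\xi-\eta})\abs{\hat\chi(\xi-\eta)}$. Since $1+\abs{\xi}\leq(1+\abs{\xi-\eta})(1+\abs{\eta})$, Young's inequality shows that both operators are bounded on $H^{\frac12}$. Each term of \eqref{form} is thus a continuous pairing of $H^{-\frac12}$ with $H^{\frac12}$.

Now let $y=\nabla^\bot\Lambda^{-1}f$ and $u=\Lambda y=\nabla^\bot f$. We sum over repeated indices. As $u$ and $\psi$ are divergence-free, integration by parts gives $\langle u_i,\partial_i\psi_j\,y_j\rangle=-\langle(u\cdot\nabla)y,\psi\rangle$ and
\begin{equation*}
\langle\partial_iy_j,[\Lambda,\psi_i]y_j\rangle=\langle\partial_iu_j,\psi_iy_j\rangle-\langle\partial_iy_j,\psi_iu_j\rangle=-2\langle(\nabla y)^T\cdot u,\psi\rangle.
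\end{equation*}
Moreover, $(u\cdot\nabla)y-(\nabla y)^T\cdot u=u^\bot(\nabla^\bot\cdot y)=(\Lambda f)\nabla f$. Writing $\psi=\nabla^\bot\chi$, we conclude that
\begin{align*}
-\mathcal{N}_\psi(y)=\langle(\Lambda f)\nabla f,\nabla^\bot\chi\rangle&=\langle\nabla^\bot f\cdot\nabla\Lambda f,\chi\rangle\\
&=\langle\Lambda Q(f,f),\chi\rangle=\langle\nabla^\bot\Lambda^{-1}Q(f,f),\psi\rangle.
\end{align*}
This proves the lemma. \qed

\end{document}
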